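# Parabolic problems in generalized Sobolev spaces: a proof by enlarging the cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the isomorphism theorem of Los, Mikhailets and Murach for a general parabolic initial-boundary-value problem in anisotropic Sobolev spaces with a slowly varying function parameter. The problem is reduced to two problems in slightly larger cylinders. Their data vanish near the corner of the cylinder, so they satisfy all compatibility conditions automatically.

## Introduction

This paper concerns the well-posedness of parabolic problems in spaces whose regularity is measured by a number $s$ and a slowly varying function $\varphi$. For Sobolev spaces, where $\varphi\equiv1$, the theory is classical [1, 4, 7, 8, 15]. Spaces with a general Fourier weight go back to Hörmander [6]. Los, Mikhailets and Murach carried the parabolic theory over to such spaces in the monograph [9]. Its principal result [9, Theorem 3.4] states that a general parabolic problem in a cylinder induces an isomorphism onto the space of compatible right-hand sides.

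The obstacle is that the compatible data form a subspace which changes with $s$, and subspaces need not behave well under interpolation. The proof in [9] constructs a right inverse of the Cauchy data operator on the lateral surface, builds from it a projector onto the compatible data, and interpolates the resulting subspaces. It must also show that the explicit compatibility conditions are equivalent to those of the classical theorem.

We do none of this. If the data vanish near the corner, where the base meets the lateral surface, it suffices to interpolate one operator between full spaces. General data are reduced to this case by moving the corner away twice. We first move the lateral surface outwards, and so satisfy the equation and the initial conditions. We then move the base downwards, and so correct the boundary conditions.

Section 1 introduces the spaces and proves two lemmas about them. Section 2 states and proves the theorem and ends with bibliographical comments. As in [9], the classical Sobolev solvability theorem is taken as known, but we need it only for data vanishing near the corner. No result of [9] is used.

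## 1. Generalized Sobolev spaces and their interpolation

We need two properties of the spaces. Operators bounded at two Sobolev orders are bounded at the generalized orders in between. Functions with zero Cauchy data can be extended by zero.

### 1.1. Generalized Sobolev spaces

Fix integers $n\ge2$ and $b\ge1$, a bounded domain $G\subset\mathbb R^n$ with $C^\infty$ boundary $\Gamma$, and a bounded open interval $I$. Put
$$\Omega:=G\times I,\qquad S:=\Gamma\times I,\qquad \Pi:=\mathbb R^{n-1}\times I.$$
Functions are complex-valued, and $c$ denotes constants independent of the functions being estimated.

Let $\mathcal M$ be the class of Borel functions $\varphi:[1,\infty)\to(0,\infty)$ such that $\varphi$ and $1/\varphi$ are bounded on compact intervals and $\varphi(\lambda r)/\varphi(r)\to1$ as $r\to\infty$ for each $\lambda>0$. For every $\varepsilon>0$, Potter's inequality [2, Theorem 1.5.6] gives
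$$\varphi(r)/\varphi(r')\le c_\varepsilon\max\{r/r',\,r'/r\}^{\varepsilon}\qquad(r,r'\ge1).\tag{1.1}$$

For $s\in\mathbb R$ and $\varphi\in\mathcal M$, the isotropic space $H^{s;\varphi}(\mathbb R^d)$ and the anisotropic space $\mathbf H^{s;\varphi}(\mathbb R^d)$ consist of the tempered distributions $w$ with finite norm $\|\rho^s\varphi(\rho)\widehat w\|_{L_2}$. Here, respectively,
$$\rho(\xi)=(1+|\xi|^2)^{1/2}\qquad\text{and}\qquad\rho(\xi,\eta)=(1+|\xi|^2+|\eta|^{1/b})^{1/2},$$
where $\eta$ is dual to the last variable $t$. The second space is written $H^{s,s/(2b);\varphi}$ in [9]. We omit $\varphi$ when $\varphi\equiv1$. The case $d=1$ is allowed, with $\mathbf H^s(\mathbb R)=H^{s/(2b)}(\mathbb R)$.

The spaces over $G$, $\Omega$ and $\Pi$ consist of restrictions and carry the infimum norm. In particular, $C^\infty(\overline\Omega)$ is dense in $\mathbf H^{s;\varphi}(\Omega)$.

Choose a finite atlas $\theta_i:\mathbb R^{n-1}\to\Gamma_i$ on $\Gamma$ and a smooth partition of unity $\{\chi_i\}$ with $\operatorname{supp}\chi_i\subset\Gamma_i$. For $s>0$, the space $\mathbf H^{s;\varphi}(S)$ consists of all $g\in L_2(S)$ with
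$$\|g\|^2:=\sum_i\|g_{(i)}\|^2_{\mathbf H^{s;\varphi}(\Pi)}<\infty,\qquad g_{(i)}(y,t):=(\chi_ig)(\theta_i(y),t).$$
By (1.1), each of these spaces lies continuously between the Sobolev spaces of any orders $s_0<s<s_1$.

We use the following standard facts about Sobolev spaces of order $\sigma\ge0$ [8, 13, 14].

* For $V=G$, $\Gamma$ or $\mathbb R^{n-1}$,
$$\mathbf H^\sigma(V\times I)=L_2(I;H^\sigma(V))\cap H^{\sigma/(2b)}(I;L_2(V)).$$
Hence $\partial_t^kg$ is a continuous $L_2(V)$-valued function on $\overline I$ if $g\in\mathbf H^\sigma(V\times I)$ and $k<\sigma/(2b)-1/2$.
* Smooth functions are dense. Multiplication by smooth cutoffs and localized smooth changes of the spatial variables are bounded.
* For each $N$ there is a linear operator $\mathcal E$ of extension from $G$, $\Omega$ or $\Pi$ to the whole space that is bounded for all $\sigma\in[0,N]$. For the cylinders it is the tensor product of extension operators in $x$ and in $t$.

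### 1.2. Interpolation of operators

By a *scale* $X^{s;\varphi}$ we mean a finite orthogonal sum of the above spaces, taken with orders $s-\ell$, where the shift $\ell$ is fixed for each summand.

**Lemma 1.1.** *Let $X$ and $Y$ be scales, let $s_0<s<s_1$ and $\varphi\in\mathcal M$, and suppose that all the orders $s_0-\ell$ are nonnegative. If a linear operator $T$ is bounded from $X^\sigma$ to $Y^\sigma$ for $\sigma=s_0,s_1$, then it is bounded from $X^{s;\varphi}$ to $Y^{s;\varphi}$.*

*Proof.* Suppose first that all summands are spaces over whole Euclidean spaces. Let $P_l$, $l\ge0$, be the Fourier multiplier given in each summand by the indicator of $\{2^l\le\rho<2^{l+1}\}$. Write $|\cdot|$ for the norms of $X^0$ and $Y^0$, and put $\omega_l:=2^{ls}\varphi(2^l)$. By (1.1), in both scales
$$\|w\|_{s;\varphi}^2\asymp\sum_l\omega_l^2|P_lw|^2 .$$
The hypothesis gives $2^{k\sigma}|P_kTP_lw|\le c\,2^{l\sigma}|P_lw|$ for $\sigma=s_0,s_1$. Take $\sigma=s_1$ if $k\ge l$ and $\sigma=s_0$ if $k<l$, and use (1.1) with $2\varepsilon=\min\{s-s_0,s_1-s\}$. This yields
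$$\omega_k|P_kTP_lw|\le c\,2^{-\varepsilon|k-l|}\,\omega_l|P_lw|.$$
Since $w=\sum_lP_lw$ in $X^{s_0}$, we may sum over $l$. Young's inequality for sequences then gives $\|Tw\|_{s;\varphi}\le c\|w\|_{s;\varphi}$.

For a general scale $X$ there are a scale $\widetilde X$ over whole spaces and linear maps $R_X:\widetilde X\to X$ and $U_X:X\to\widetilde X$, bounded at the orders $s_0$ and $s_1$, with two properties:

(a) each $u\in X^{s;\varphi}$ equals $R_Xw$ for some $w$ with $\|w\|_{s;\varphi}\le2\|u\|_{s;\varphi}$;

(b) if $U_Xu\in\widetilde X^{s;\varphi}$, then $u\in X^{s;\varphi}$ and $\|u\|_{s;\varphi}\le\|U_Xu\|_{s;\varphi}$.

Over $G$, $\Omega$ or $\Pi$, take the restriction and $\mathcal E$. Over $S$, take
$$R_X(w_i)_i:=\sum_i(\widetilde\chi_iw_i)\circ\theta_i^{-1}\big|_S,\qquad U_Xg:=(\mathcal Eg_{(i)})_i.$$
Here $\widetilde\chi_i\in C_0^\infty(\mathbb R^{n-1})$ equals $1$ on $\operatorname{supp}(\chi_i\circ\theta_i)$, and each term of the sum is extended by zero. In every case (a) and (b) follow from the definition of the norm.

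The first part of the proof applies to $U_YTR_X$. With $u$ and $w$ as in (a), we obtain
$$\|Tu\|_{s;\varphi}\le\|U_YTR_Xw\|_{s;\varphi}\le c\|u\|_{s;\varphi}.\qquad\square$$

### 1.3. Extension by zero

Let $\mathbf 1_+$ be the indicator of $\{t>0\}$. We recall a classical one-dimensional fact [14, Sections 2.9.3 and 2.10.3]; see also [8, Chapter 1, Section 11]. If $\theta>0$ and $\theta-1/2\notin\mathbb Z$, then
$$\|\mathbf 1_+y\|_{H^\theta(\mathbb R)}\le c\|y\|_{H^\theta(\mathbb R)}\quad\text{whenever }y^{(k)}(0)=0\text{ for }0\le k<\theta-\tfrac12.\tag{1.2}$$

**Lemma 1.2.** *Let $s,\tau,\delta>0$, $s/(2b)-1/2\notin\mathbb Z$ and $\varphi\in\mathcal M$. Suppose that $g\in\mathbf H^{s;\varphi}(\Gamma\times(0,\tau))$ satisfies*
$$\partial_t^kg|_{t=0}=0\quad\text{for }0\le k<\frac s{2b}-\frac12.\tag{1.3}$$
*Then its extension by zero $g^0$ belongs to $\mathbf H^{s;\varphi}(\Gamma\times(-\delta,\tau))$, and $\|g^0\|\le c\|g\|$.*

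*Proof.* Extend each $g_{(i)}$ to $\mathbb R^n$, at most doubling its norm. The extension also satisfies (1.3). So it suffices to prove $\|\mathbf 1_+w\|\le c\|w\|$ for $w\in\mathbf H^{s;\varphi}(\mathbb R^n)$ subject to (1.3).

Put $\omega(r):=r^s\varphi(r)$. By (1.1), we have $\omega(r)\le c\,\omega(r')$ whenever $r\le2r'$. Since $\rho(\xi,\eta)$ lies between $\max\{\rho(\xi,0),\rho(0,\eta)\}$ and twice this number,
$$\omega(\rho(\xi,\eta))\asymp\omega(\rho(\xi,0))+\omega(\rho(0,\eta)).$$
Thus, if $w_\xi(t)$ is the Fourier transform of $w$ in the spatial variables,
$$\|w\|^2\asymp\int_{\mathbb R^{n-1}}\Big(\omega^2(\rho(\xi,0))\,\|w_\xi\|^2_{L_2(\mathbb R)}+\|w_\xi\|^2_{\mathbf H^{s;\varphi}(\mathbb R)}\Big)\,d\xi.\tag{1.4}$$

Multiplication by $\mathbf 1_+$ does not increase the first term. For the second, take $\psi\in C_0^\infty(\mathbb R)$ equal to $1$ near $0$ and set
$$Zy:=\mathbf 1_+\Big(y-\psi(t)\sum_{0\le k<s/(2b)-1/2}y^{(k)}(0)\frac{t^k}{k!}\Big).$$
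By (1.2), $Z$ is bounded on $\mathbf H^\sigma(\mathbb R)$ for all $\sigma$ near $s$. By Lemma 1.1, it is bounded on $\mathbf H^{s;\varphi}(\mathbb R)$.

The function $\xi\mapsto w_\xi^{(k)}(0)$ is the Fourier transform of $\partial_t^kw|_{t=0}$. Hence (1.3) gives $\mathbf 1_+w_\xi=Zw_\xi$ for almost all $\xi$, and (1.4) yields the estimate. $\square$

## 2. Inhomogeneous parabolic problems

We now state the isomorphism theorem, solve the problem for data vanishing near the corner, and deduce the general case.

### 2.1. The problem in a cylinder

Let $I=(0,\tau)$. Fix integers $m\ge b$ and $m_1,\dots,m_m\ge0$ such that $\varkappa:=m/b$ is an integer. With $D_x:=i\,\partial/\partial x$, consider the problem
$$Au:=\sum_{|\alpha|+2b\beta\le2m}a^{\alpha,\beta}D_x^\alpha\partial_t^\beta u=f\quad\text{in }\Omega,\tag{2.1}$$
$$B_ju:=\sum_{|\alpha|+2b\beta\le m_j}b_j^{\alpha,\beta}D_x^\alpha\partial_t^\beta u\big|_S=g_j,\quad j=1,\dots,m,\tag{2.2}$$
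$$\partial_t^ku|_{t=0}=h_k,\quad k=0,\dots,\varkappa-1.\tag{2.3}$$
The coefficients are infinitely smooth on $\overline\Omega$ and $\overline S$, respectively. We call $\Gamma\times\{0\}$ the *corner* of $\Omega$.

Let $A^\circ(x,t,\xi,p)$ and $B_j^\circ(x,t,\xi,p)$ be the principal symbols. They are formed from the terms with $|\alpha|+2b\beta=2m$ and $|\alpha|+2b\beta=m_j$ by replacing $D_x$ with $\xi$ and $\partial_t$ with $p$. The problem is assumed to be parabolic: the following two conditions hold for all $t\in[0,\tau]$, $\xi\in\mathbb R^n$ and $p\in\mathbb C$ with $\operatorname{Re}p\ge0$ and $|\xi|+|p|\ne0$.

**Condition 2.1.** $A^\circ(x,t,\xi,p)\ne0$ for $x\in\overline G$.

**Condition 2.2.** Let $\xi$ be tangent to $\Gamma$ at $x$, and let $\nu(x)$ be the inner unit normal. Let $\zeta_1^+,\dots,\zeta_m^+$ be the roots of $A^\circ(x,t,\xi+\zeta\nu(x),p)$ with $\operatorname{Im}\zeta>0$. Then the polynomials $B_j^\circ(x,t,\xi+\zeta\nu(x),p)$ in $\zeta$ are linearly independent modulo $\prod_j(\zeta-\zeta_j^+)$.

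Put $\sigma_0:=\max\{2m,m_1+1,\dots,m_m+1\}$ and
$$\mathcal H^{s;\varphi}:=\mathbf H^{s-2m;\varphi}(\Omega)\oplus\bigoplus_{j=1}^m\mathbf H^{s-m_j-1/2;\varphi}(S)\oplus\bigoplus_{k=0}^{\varkappa-1}H^{s-2bk-b;\varphi}(G).$$
We write its elements as $F=(f,g,h)$. By the Sobolev trace theorems [13], the mapping
$$\Lambda u:=\big(Au,\ B_1u,\dots,B_mu,\ u|_{t=0},\dots,\partial_t^{\varkappa-1}u|_{t=0}\big),\qquad u\in C^\infty(\overline\Omega),\tag{2.4}$$
extends to a bounded operator $\mathbf H^\sigma(\Omega)\to\mathcal H^\sigma$ for every $\sigma\ge\sigma_0$.

Condition 2.1 shows that $a:=a^{0,\varkappa}$ has no zeros. So (2.1) and (2.3) determine the functions $v_\mu=\partial_t^\mu u|_{t=0}$ from $f$ and $h$. Namely, $v_\mu:=h_\mu$ for $\mu<\varkappa$, and for $\mu\ge\varkappa$
$$v_\mu:=\partial_t^{\mu-\varkappa}\frac fa\Big|_{t=0}-\sum_{\substack{|\alpha|+2b\beta\le2m\\ \beta<\varkappa}}\ \sum_{q=0}^{\mu-\varkappa}\binom{\mu-\varkappa}q\,\partial_t^{\mu-\varkappa-q}\frac{a^{\alpha,\beta}}a\Big|_{t=0}D_x^\alpha v_{\beta+q}.\tag{2.5}$$
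Differentiating (2.2) in $t$ gives the *compatibility conditions*
$$\partial_t^kg_j|_{t=0}=\sum_{|\alpha|+2b\beta\le m_j}\ \sum_{q=0}^k\binom kq\,\partial_t^{k-q}b_j^{\alpha,\beta}\big|_{t=0}\,(D_x^\alpha v_{\beta+q})\big|_\Gamma,\qquad 0\le k<\frac{s-m_j-1/2}{2b}-\frac12,\tag{2.6}$$
for $j=1,\dots,m$.

Let $s>\sigma_0$, and let $\sigma<s$ be close to $s$. For $F\in\mathcal H^\sigma$, the trace theorems give $v_\mu\in H^{\sigma-b-2b\mu}(G)$ for all $\mu$ occurring in (2.6). They also show that both sides of (2.6) are bounded linear maps $\mathcal H^\sigma\to L_2(\Gamma)$. Thus (2.6) defines a closed subspace of $\mathcal H^{s;\varphi}$.

The number of conditions jumps on the set
$$E:=\Big\{s>\sigma_0:\ \frac{s-m_j-1/2}{2b}-\frac12\in\mathbb Z\ \text{ for some }j\Big\}.$$
For $s\notin E$, let $\mathcal Q^{s;\varphi}$ be the subspace of $\mathcal H^{s;\varphi}$ defined by (2.6). For $s\in E$, following [9], choose $\varepsilon\in(0,1/2)$ and put
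$$\mathcal Q^{s;\varphi}:=[\mathcal Q^{s-\varepsilon;\varphi},\mathcal Q^{s+\varepsilon;\varphi}]_{1/2}.\tag{2.7}$$
Here $[X_0,X_1]_{1/2}$ is the usual Hilbert interpolation space [8, Chapter 1]. It is the domain of $J^{1/2}$, where $J$ is the positive self-adjoint operator in $X_0$ with domain $X_1$ and $\|Jv\|_{X_0}=\|v\|_{X_1}$.

**Theorem 2.1** (Los, Mikhailets and Murach). *For every $s>\sigma_0$ and every $\varphi\in\mathcal M$, the mapping (2.4) extends uniquely by continuity to an isomorphism*
$$\Lambda:\mathbf H^{s;\varphi}(\Omega)\leftrightarrow\mathcal Q^{s;\varphi}.$$

The proof is given in Section 2.3.

### 2.2. Data vanishing near the corner

Call $\sigma\ge\sigma_0$ *admissible* if $\sigma/(2b)\in\mathbb Z$ or $2\sigma\notin\mathbb Z$. The classical theory enters only through the following statement.

**Proposition 2.1.** *If $\sigma$ is admissible, then:*

(i) *$\|u\|_{\mathbf H^\sigma(\Omega)}\le c\|\Lambda u\|_{\mathcal H^\sigma}$ for all $u\in\mathbf H^\sigma(\Omega)$;*

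(ii) *the range $\Lambda\mathbf H^\sigma(\Omega)$ contains every infinitely smooth $F$ that vanishes near the corner.*

This is part of the theorem of Agranovich and Vishik [1, Theorem 12.1] when $\sigma/(2b)\in\mathbb Z$. Otherwise it is part of the theorem of Zhitarashu [15, Theorem 9.1]; see also [4, Theorem 5.7]. These theorems give (i), and they give solvability whenever some $v\in\mathbf H^\sigma(\Omega)$ has Cauchy data $h$ and is such that $f-Av$ and $g_j-B_jv$ keep their Sobolev regularity after extension by zero to $t<0$.

For $F$ as in (ii), take $v=\sum_{\mu\le N}v_\mu t^\mu/\mu!$ with $N$ large. By (2.5), the smooth function $f-Av$ is $O(t^{N-\varkappa+1})$, and $v$ vanishes near $S$. So $g_j-B_jv=g_j$ vanishes for small $t$, and this $v$ is as required.

For $\chi\in C^\infty(\mathbb R^{n+1})$, write $\chi F:=(\chi f,\chi g,\chi(\cdot,0)h)$.

**Lemma 2.1.** *Let $s>\sigma_0$ and $\varphi\in\mathcal M$, and let $\chi$ vanish near the corner. For every $F\in\mathcal H^{s;\varphi}$ there is $u\in\mathbf H^{s;\varphi}(\Omega)$ with $\Lambda u=\chi F$ and $\|u\|\le c\|F\|$.*

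*Proof.* Choose admissible $s_0<s<s_1$, and let $\sigma\in\{s_0,s_1\}$. By (i), the range $\Lambda\mathbf H^\sigma(\Omega)$ is closed. By (ii) and the density of smooth vectors, it contains $\chi\mathcal H^\sigma$. Thus $F\mapsto\Lambda^{-1}(\chi F)$ is bounded from $\mathcal H^\sigma$ to $\mathbf H^\sigma(\Omega)$. It is the same map for both orders, because $\Lambda$ is injective on $\mathbf H^{s_0}(\Omega)$. Apply Lemma 1.1. $\square$

### 2.3. Proof of the isomorphism theorem

Extend the coefficients of $A$ and $B_j$ smoothly to $\mathbb R^{n+1}$, and put $G':=\{x:\operatorname{dist}(x,G)<\delta\}$. For small $\delta>0$, the boundary of $G'$ is smooth and consists of the points $x-\delta\nu(x)$, $x\in\Gamma$, with inner normal $\nu(x)$.

By homogeneity, Conditions 2.1 and 2.2 need only be checked for $|\xi|^{2b}+|p|=1$. They then say that two functions have no zeros on compact sets. One is $A^\circ$. The other is the determinant formed by the coefficients of the remainders of the $B_j^\circ$ modulo $\prod_j(\zeta-\zeta_j^+)$, which is continuous because the roots stay off the real axis.

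Hence, for small $\delta$, the same expressions define parabolic problems in the cylinders
$$\Omega':=G'\times(0,\tau),\qquad\Omega'':=G\times(-\delta,\tau),\qquad G\times(-\delta,0).$$
In the last two, the initial conditions are posed at $t=-\delta$. Fix such a $\delta$.

*Proof of Theorem 2.1.* **The case $s\notin E$.** By Lemma 1.1, the operator $\Lambda:\mathbf H^{s;\varphi}(\Omega)\to\mathcal H^{s;\varphi}$ is bounded. Since $C^\infty(\overline\Omega)$ is dense, it is the unique continuous extension of (2.4). Its values satisfy (2.6), by the Leibniz rule for smooth $u$ and by continuity in general. It is injective by Proposition 2.1(i), applied with an admissible $\sigma<s$.

It remains to solve $\Lambda u=F$ with $\|u\|\le c\|F\|$ for a given $F=(f,g,h)\in\mathcal Q^{s;\varphi}$.

*Step 1: moving the lateral surface.* Extend $f$ to $f'$ on $\Omega'$ and $h$ to $h'$ on $G'$, at most doubling their norms. Take $\chi=\chi(x)\in C_0^\infty(G')$ equal to $1$ on $G$. It vanishes near the corner of $\Omega'$. Apply Lemma 2.1 in $\Omega'$ to $(f',0,h')$ and restrict the solution to $\Omega$. We obtain $v\in\mathbf H^{s;\varphi}(\Omega)$ with
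$$Av=f,\qquad\partial_t^kv|_{t=0}=h_k\quad(k<\varkappa),\qquad\|v\|\le c\|F\|.$$

*Step 2: moving the base.* Both $F$ and $\Lambda v$ belong to $\mathcal Q^{s;\varphi}$. Hence so does
$$F-\Lambda v=(0,\gamma,0),\qquad\gamma_j:=g_j-B_jv.$$
For this vector all $v_\mu$ are zero. So (2.6) says precisely that $\gamma_j$ satisfies (1.3) at the order $s-m_j-1/2$. Since $s\notin E$, Lemma 1.2 applies. Thus $(0,\gamma^0,0)$ belongs to the space $\mathcal H^{s;\varphi}$ of the cylinder $\Omega''$, with norm at most $c\|F\|$.

This vector is unchanged by a smooth cutoff $\chi(t)$ that vanishes near $t=-\delta$ and equals $1$ for $t\ge0$. Lemma 2.1 in $\Omega''$ therefore gives $w\in\mathbf H^{s;\varphi}(\Omega'')$ with right-hand sides $(0,\gamma^0,0)$ and $\|w\|\le c\|F\|$.

In $G\times(-\delta,0)$ all the data of $w$ are zero, so $w=0$ there by Proposition 2.1(i). For $k<\varkappa$, the function $\partial_t^kw$ is continuous in $t$ with values in $L_2(G)$, so it vanishes at $t=0$. Hence $\Lambda(w|_\Omega)=(0,\gamma,0)$, and $u:=v+w|_\Omega$ is the required solution.

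**The case $s\in E$.** The elements of $E$ are half-integers and $\sigma_0$ is an integer. So $s\pm\varepsilon$ exceed $\sigma_0$ and lie outside $E$. By the first case and (2.7), $\Lambda$ is an isomorphism of
$$Y:=[\mathbf H^{s-\varepsilon;\varphi}(\Omega),\mathbf H^{s+\varepsilon;\varphi}(\Omega)]_{1/2}$$
onto $\mathcal Q^{s;\varphi}$. We check that $Y=\mathbf H^{s;\varphi}(\Omega)$ with equivalent norms.

The analogous equality over $\mathbb R^{n+1}$ is immediate, because there $J$ is the Fourier multiplier $\rho^{2\varepsilon}$. The restriction to $\Omega$ and the extension $\mathcal E$ are bounded for the parameters $(s\pm\varepsilon;\varphi)$, the latter by Lemma 1.1. So the restriction is bounded from $\mathbf H^{s;\varphi}(\mathbb R^{n+1})$ to $Y$, and $\mathcal E$ is bounded from $Y$ to $\mathbf H^{s;\varphi}(\mathbb R^{n+1})$. These are the two required continuous inclusions. $\square$

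**Remark 2.1.** The theorem and the boundedness of $\Lambda$ into $\mathcal H^{s;\varphi}$ show that the space (2.7) is independent of $\varepsilon$, up to equivalence of norms, and is continuously embedded in $\mathcal H^{s;\varphi}$.

**Remark 2.2.** The orders $s_0$ and $s_1$ in Lemma 2.1 may be far from $s$ and separated from it by points of $E$. Suppose that $\sigma_0/(2b)\in\mathbb Z$, as happens when all $m_j<2m$. Then we may take $s_0=\sigma_0$ and $s_1\in2b\mathbb Z$, and the integer-order theorem [1] alone gives Theorem 2.1 for all real $s>\sigma_0$. The proof in [9] uses the fractional-order theorem [15], since its two orders must lie in the same component of $(\sigma_0,\infty)\setminus E$ as $s$.

### 2.4. Bibliographical comments

Theorem 2.1 and the definition of $\mathcal Q^{s;\varphi}$ are due to Los, Mikhailets and Murach [9, Theorem 3.4], [10, Theorem 4.1]. They recently extended the theorem to Petrovskii systems [11], again using quadratic interpolation with a function parameter.

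Lemma 1.1 is a known interpolation property. It follows from the work of Foiaş and Lions [5] and Peetre [12] together with the descriptions of the spaces in [9, Section 1.4]. The proof above combines two standard devices, a dyadic Schur test and the retraction method [14, Section 1.2.4]. Sobolev versions of Lemma 1.2 are [1, Proposition 8.1] and [9, Lemma 1.1]. The case $s\in E$ is treated as in [9], except that the retraction method replaces the reiteration theorem.

Splitting a parabolic problem into a Cauchy problem and a boundary problem with zero initial data is a classical idea; see [3, 7]. The observation that a cutoff vanishing near the corner makes all data compatible appears in [9, Section 3.4]. There it serves to deduce local regularity from the isomorphism theorem.

What is new here is the use of that observation in two enlarged cylinders to prove the isomorphism theorem itself. This removes the right inverse of the Cauchy data operator [9, Theorem 1.12], the projector and the interpolation of the spaces $\mathcal Q$ [9, Theorem 1.2 and Lemma 3.3], and the proof that the two forms of the compatibility conditions are equivalent.
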